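\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

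\begin{document}

\title[Class field towers of non-normal fields of degree $p$]{Infinite $p$-class field towers of non-normal fields of degree $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11R29, 11R34, 11R37}
\keywords{Class field tower, pure field, Golod--Shafarevich inequality, Selmer group}

\begin{abstract}
For every prime $p\geq 7$, we prove that $\Q(m^{1/p})$ has an infinite $p$-class field tower as soon as five primes congruent to $-1$ modulo $p$ ramify in it. The classical criteria need a number of such primes that grows with $p$. More generally, consider all fields of prime degree $p$ with Galois group $\F_p\rtimes C_f$, where $f\geq2$ is fixed and $p$ is arbitrary. We show that the number of totally ramified primes needed to force an infinite $p$-class field tower is finite, and that it is $f+O(\sqrt f)$. The proof uses a sequence of Selmer groups over $\Q$ in place of a presentation of the Galois group of the tower.
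\end{abstract}

\maketitle

\section{Introduction}
The letter $p$ always stands for a prime number with $p\geq5$. The \emph{$p$-class field tower} of a number field $F$ is its maximal unramified pro-$p$ extension, and we write $\T_F$ for the Galois group of that extension.

\subsection{Main results}
A number field of degree $p$ has an infinite $p$-class field tower if enough primes are totally ramified in it. For cyclic fields, a number of primes that is independent of $p$ will do. For non-normal fields, the general criteria that we know of ask for more than $p/2$ primes. We study whether the degree can be removed from these criteria when the normal closure is solvable. For pure fields we obtain the following.

\begin{theoremA}\label{thmA}
Let $m$ be a positive integer that is not divisible by the $p$-th power of any prime. The $p$-class field tower of $\Q(m^{1/p})$ is infinite in each of the following cases.
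\begin{enumerate}[label=(\alph*)]
\item $p\geq7$, and $m$ has five distinct prime factors $\ell\equiv-1\bmod p$.
\item $p\geq13$, and $m$ has five distinct prime factors $\ell\equiv\pm1\bmod p$.
\item $m$ has six distinct prime factors $\ell\equiv\pm1\bmod p$.
\end{enumerate}
\end{theoremA}

By a theorem of Galois, a transitive solvable permutation group of degree $p$ is a group $\F_p\rtimes C_f$ of affine maps, where $C_f\subset\F_p^\times$ is the subgroup of order $f$. A field of degree $p$ is \emph{of type $(p,f)$} if this is the Galois group of its normal closure. The cyclic fields have $f=1$, the dihedral fields have $f=2$, and the pure fields have $f=p-1$. Our second theorem says that the number of primes needed is governed by $f$ and not by $p$.

\begin{theoremA}\label{thmB}
Let $f\geq2$.
\begin{enumerate}[label=(\alph*)]
\item Let $F$ be a field of type $(p,f)$, for any $p$. If at least $f+\sqrt{8f}+8$ primes other than $p$ are totally ramified in $F$, then $\T_F$ is infinite. When $f=2$, nine such primes suffice.
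\item For every sufficiently large $p\equiv1\bmod f$, there is a field $F$ of type $(p,f)$ in which $f$ primes other than $p$ are totally ramified and for which $\T_F$ is trivial.
\end{enumerate}
\end{theoremA}

So there is a least number $t(f)$ of such primes that forces an infinite tower for all $p$, and it satisfies
\[
f+1\leq t(f)<f+\sqrt{8f}+9 .
\]

\begin{remark}
We do not determine $t(f)$ exactly, and we do not know whether five is the least possible number in Theorem \ref{thmA}(a). One prime is not enough: the field $\Q(13^{1/7})$ has class number $7$ \cite{LW22}, so its $7$-class field tower stops after one step.
\end{remark}

\subsection{Earlier criteria}\label{earlier}
Let $F$ have degree $p$. Let $r\geq(p+1)/2$ be its number of infinite places, $d$ the $p$-rank of its class group, and $t$ the number of totally ramified primes. The theorem of Golod and Shafarevich \cite{GS64}, in the form given in \cite{Roq67}, says that $\T_F$ is infinite if
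\begin{equation}\label{GS}
d\geq2+2\sqrt r .
\end{equation}
Brumer \cite{Bru65} showed that ramification makes $d$ large in normal fields of bounded degree. Roquette--Zassenhaus \cite{RZ69} and Connell--Sussman \cite{CS70} did the same for arbitrary fields. In our setting their argument gives $d\geq t-r$, so the tower is infinite once $t\geq r+2+2\sqrt r$.

Better bounds for $d$ are known for solvable fields; see \cite{Jau81,Iim86,Lem05,SS19}. In particular, a single prime factor $\ell\equiv-1\bmod p$ of $m$ makes the class number of $\Q(m^{1/p})$ divisible by $p$. Kobayashi \cite{Kob16} stated this as a conjecture. Calegari proved it with Galois cohomology, and Lang and Wake gave a modular proof for prime $m$; see \cite{LW22} for both. Bounds for $d$ cannot by themselves remove the degree, because the right side of \eqref{GS} is larger than $\sqrt{2p}$.

\subsection{Comparing $\ell\equiv1\bmod p$ with other primes}
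If the totally ramified primes are congruent to $1$ modulo $p$, there is a standard way around \eqref{GS}. One applies the Golod--Shafarevich inequality over $\Q$, to the maximal pro-$p$ extension that is ramified only at these primes and has inertia groups of order at most $p$. This extension becomes unramified over $F$. See \cite{HMR21} for this technique of bounding inertia.

Other primes different from $p$ cannot ramify in a $p$-extension of $\Q$, so this argument says nothing about them. One can run it over the cyclic subfield of degree $f$ of the normal closure of $F$, but the resulting tower lies over the normal closure and need not descend to $F$. The refinements of \eqref{GS} due to Koch--Venkov \cite{KV75} and Schoof \cite{Sch86} use automorphisms of the field, and a non-normal field of prime degree has none.

\subsection{The method}
Identify the embeddings of $F$ with the points $x$ of the affine line $\F_p$. A character of the absolute Galois group of $F$ has one conjugate for each $x$, and we can ask that these conjugates depend on $x$ as a polynomial of low degree. The corresponding filtration of the permutation module is the one used to study $d$ by Schaefer and Stubley \cite{SS19}, following Wake and Wang-Erickson \cite{WWE20}. A prime $\ell\equiv-1\bmod p$ produces a character of degree at most one.

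We impose a condition of this kind on unipotent representations of any size. In the situation of Theorem \ref{thmA}, we ask that the entries $j$ blocks away from the diagonal be polynomials of degree at most $j$. This is the degree condition in the theory of polynomial sequences in nilpotent groups \cite{Lei98}. We enlarge such a representation one block at a time, using a Selmer group over $\Q$. In the Euler characteristic of that Selmer group, an entry of degree $j$ costs about $j/2$ at the infinite place, where an unrestricted entry would cost $r$. Since the resulting Golod--Shafarevich series gives most of its weight to small $j$, the degree of $F$ drops out.

\subsection{Layout}
Section \ref{sec:criterion} proves a criterion for $\T_F$ to be infinite that is valid for every number field. Section \ref{sec:degree p} applies it to fields of degree $p$, and proves Theorem \ref{thmA} and Theorem \ref{thmB}(a). Section \ref{sec:sharp} constructs the fields of Theorem \ref{thmB}(b).

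\bigskip
\noindent\textit{Notation.} Number fields are subfields of $\overline\Q$, and $G_F=\Gal(\overline\Q/F)$. We write $G_\ell\subset G_\Q$ for a decomposition group at $\ell$ and $\omega$ for the cyclotomic character modulo $p$. Galois modules are finite $\F_p$-vector spaces with a continuous action, and $\dim$ is dimension over $\F_p$. For a $G_\Q$-module $W$, we put $W^*=\Hom(W,\mu_p)$ and let $W^+$ be the subspace fixed by a complex conjugation. The letter $S$ denotes a finite set of prime numbers \emph{not containing $p$}. The group $H^1_S(W)$ consists of the classes in $H^1(G_\Q,W)$ that are trivial on inertia at every prime outside $S$, including $p$.

\section{A criterion for an infinite tower}\label{sec:criterion}
In this section $F$ is any number field.

\subsection{Selmer groups}
Let $H^1_{S^\perp}(W^*)\subset H^1(G_\Q,W^*)$ be the dual Selmer group of $H^1_S(W)$. Its classes are locally trivial at the primes in $S$, and orthogonal to the unramified classes at all other primes. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW08} reads
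\begin{equation}\label{GW}
\begin{split}
\dim H^1_S(W)-\dim H^1_{S^\perp}(W^*)
={}&\dim W^{G_\Q}-\dim(W^*)^{G_\Q}\\
&-\dim W^++\sum_{\ell\in S}\dim(W^*)^{G_\ell}.
\end{split}
\end{equation}
Here we have evaluated the local terms. At any prime $\ell$, the unramified classes form a space of dimension $\dim W^{G_\ell}$, so the primes outside $S$ contribute nothing. For $\ell\neq p$, local duality and the local Euler characteristic formula give
\begin{equation}\label{local}
\dim H^1(G_\ell,W)-\dim W^{G_\ell}=\dim(W^*)^{G_\ell}.
\end{equation}

\subsection{Framed modules}
Let $X=G_\Q/G_F$ and let $R$ be the ring of functions $X\to\F_p$, with the action $(g\phi)(x)=\phi(g^{-1}x)$. Suppose that $\M$ is a finite $R$-module with a continuous $G_\Q$-action satisfying $g(\phi v)=(g\phi)(gv)$. We call such a module \emph{semilinear}. The idempotents of $R$ split $\M$ into summands indexed by $X$, which $G_\Q$ permutes transitively. Let $M$ be the summand at the trivial coset and $\ev\colon\M\to M$ the projection. Then $\M$ is induced from the $G_F$-module $M$, and Shapiro's lemma gives an isomorphism
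\begin{equation}\label{shapiro}
H^1(G_\Q,\M)\xrightarrow{\ \sim\ }H^1(G_F,M),\qquad z\mapsto\ev\circ z|_{G_F}.
\end{equation}

A \emph{filtration} of $R$ is a sequence of $G_\Q$-stable subspaces $R_1,R_2,\dots$ that contain $1$ and satisfy $R_iR_j\subset R_{i+j}$. Fix a filtration and a set $S$, and define
\begin{gather*}
c_j=\dim R_j^++\dim(R_j^*)^{G_\Q}+\dim(R/R_j)^{G_\Q},\\
C(s)=1+\sum_{j\geq1}c_js^j,\qquad\qquad
t_S=\sum_{\ell\in S}\dim(R_1^*)^{G_\ell}.
\end{gather*}
The $c_j$ are bounded, so $C(s)$ converges for $0<s<1$.

\begin{definition}\label{framed}
A \emph{framed module of length $n\geq1$} is a semilinear module $\M$ together with an $R$-basis $B_0\sqcup\dots\sqcup B_{n-1}$ that has the three properties below. We write $a_k=\#B_k$ and
\[
W_k=\bigoplus_{i<k}\ \bigoplus_{e\in B_i}R_{k-i}\,e\qquad(0\leq k\leq n).
\]
\begin{enumerate}[label=(F\arabic*)]
\item For $e\in B_k$ and $g\in G_\Q$, we have $ge-e\in W_k$.
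\item The $G_F$-module $M$ is unramified at every prime of $F$.
\item We have $a_0=1$ and $\dim M^{G_F}=1$.
\end{enumerate}
The sets $B_k$ with $k\geq1$ may be empty.
\end{definition}

For instance, $R$ with the basis $B_0=\{1\}$ is a framed module of length $1$.

\begin{lemma}\label{size}
If $\T_F$ is finite, then every framed module satisfies $\sum_ka_k\leq\#\T_F$.
\end{lemma}

\begin{proof}
The images under $\ev$ of the basis vectors form an $\F_p$-basis of $M$. By (F1), the group $G_F$ acts in this basis by unipotent triangular matrices. By (F2), and since $p$ is odd, it acts through $\T_F$. By (F3), the linear dual of $M$ has one-dimensional coinvariants. It is therefore a cyclic module over the local ring $\F_p[\T_F]$, by Nakayama's lemma.
\end{proof}

\begin{lemma}\label{graded}
Let $\M$ be a framed module of length $n$. Then $W_n$ is stable under $G_\Q$. The modules $W_n$ and $\M/W_n$ have $G_\Q$-stable filtrations whose graded pieces are $R_j^{\oplus a_{n-j}}$ and $(R/R_j)^{\oplus a_{n-j}}$ respectively, for $1\leq j\leq n$. The piece $R_1^{\oplus a_{n-1}}$ is a quotient of $W_n$.
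\end{lemma}

\begin{proof}
For $e\in B_k$ and $\phi\in R_{n-k}$, we have $g(\phi e)\in(g\phi)e+R_{n-k}W_k$ by (F1). This lies in $W_n$ because $R_{n-k}R_{k-i}\subset R_{n-i}$. Now filter $\M$ by the $R$-spans of the sets $B_0\sqcup\dots\sqcup B_k$. In the $k$-th graded piece the vectors of $B_k$ are fixed by $G_\Q$, so the induced filtrations on $W_n$ and $\M/W_n$ are as stated.
\end{proof}

\subsection{Lengthening a framed module}
Let $\M$ be a framed module of length $n$. For each prime $w$ of $F$ above $S$, choose an inertia group $I_w\subset G_F$. It acts trivially on $M$, so there is a linear map
\[
\ram_w\colon H^1_S(W_n)\to\Hom(I_w,M),\qquad z\mapsto\ev\circ z|_{I_w}.
\]
Let $\rho(\M)=\sum_w\rank(\ram_w)$.

\begin{proposition}\label{step}
A framed module $\M$ of length $n$ can be enlarged to one of length $n+1$, with the same sets $B_0,\dots,B_{n-1}$, in such a way that
\[
a_n\geq1+t_S\,a_{n-1}-\sum_{j=1}^nc_j\,a_{n-j}-\rho(\M).
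\]
\end{proposition}

\begin{proof}
Put $W=W_n$. The vector in $B_0$ lies in $W^{G_\Q}$. By Lemma \ref{graded}, the module $W^*$ contains $(R_1^*)^{\oplus a_{n-1}}$. Hence \eqref{GW} gives
\[
\dim H^1_S(W)\geq1+t_S\,a_{n-1}-\dim W^+-\dim(W^*)^{G_\Q}.
\]
Let $H\subset H^1_S(W)$ be the intersection of the kernels of the maps $\ram_w$. It has codimension at most $\rho(\M)$. Let $a_n$ be the dimension of the image of $H$ in $H^1(G_\Q,\M)$. The kernel of $H^1(G_\Q,W)\to H^1(G_\Q,\M)$ is a quotient of $(\M/W)^{G_\Q}$. Since the dimension of invariants is subadditive in exact sequences, Lemma \ref{graded} gives
\[
\dim W^++\dim(W^*)^{G_\Q}+\dim(\M/W)^{G_\Q}\leq\sum_{j=1}^nc_j\,a_{n-j}.
\]
So $a_n$ satisfies the stated inequality.

Choose cocycles $z_1,\dots,z_{a_n}\colon G_\Q\to W$ whose classes lie in $H$ and are linearly independent in $H^1(G_\Q,\M)$. Take new symbols $B_n=\{e_1,\dots,e_{a_n}\}$ and put
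\[
\M'=\M\oplus\bigoplus_iRe_i,\qquad g(\phi e_i)=(g\phi)\bigl(e_i+z_i(g)\bigr).
\]
The cocycle relation makes $\M'$ a semilinear module, and (F1) holds by construction.

The corresponding $G_F$-module $M'$ is the extension of $\F_p^{a_n}$ by $M$ given by the cocycles $\ev\circ z_i$. Their classes are linearly independent by \eqref{shapiro}. So the connecting map $\F_p^{a_n}\to H^1(G_F,M)$ is injective, and $(M')^{G_F}=M^{G_F}$. This proves (F3).

For (F2), we must show that $\ev\circ z_i$ vanishes on an inertia group $I_w$ at each prime $w$ of $F$. If $w$ lies above $S$, this holds by the definition of $H$. Otherwise $I_w$ is contained in an inertia group of $G_\Q$ on which $z_i$ is a coboundary. Then $\ev\circ z_i$ is a coboundary on $I_w$, and it is zero because $I_w$ acts trivially on $M$.
\end{proof}

At some primes there is no ramification to remove. The same observation is used for characters of $G_{\Q(N^{1/p})}$ in \cite[Section 3]{LW22}.

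\begin{lemma}\label{free}
If the norm $q$ of $w$ is not congruent to $1$ modulo $p$, then $\ram_w=0$.
\end{lemma}

\begin{proof}
The cocycle $\ev\circ z$ defines an extension of $\F_p$ by $M$, on which $G_F$ acts through a finite $p$-group. The resulting extension of $F$ is tame at $w$, and its residue degree there is a power $p^i$ of $p$. Its ramification index is a power of $p$ that divides $q^{p^i}-1$. Since $q^{p^i}\equiv q\not\equiv1\bmod p$, the index is $1$.
\end{proof}

We can now state the criterion. The last step of its proof is the usual power series argument of Golod and Shafarevich.

\begin{theorem}\label{criterion}
Let $d_1,d_2,\dots$ be a bounded sequence of non-negative numbers such that $\rho(\M)\leq\sum_{j=1}^nd_ja_{n-j}$ for every $n$ and every framed module $\M$ of length $n$. If
\[
C(s)+\sum_{j\geq1}d_js^j\leq t_S\,s
\]
for some $s$ with $0<s<1$, then $\T_F$ is infinite. If no prime of $F$ above $S$ has norm congruent to $1$ modulo $p$, one may take every $d_j$ to be $0$.
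\end{theorem}

\begin{proof}
Start from $R$ and apply Proposition \ref{step} repeatedly. This gives non-negative integers $a_0=1,a_1,a_2,\dots$ with
\[
a_n+\sum_{j=1}^n(c_j+d_j)a_{n-j}-t_S\,a_{n-1}\geq0\qquad(n\geq1).
\]
Put $A(s)=\sum_na_ns^n$. These inequalities say that the power series
\[
A(s)\Bigl(C(s)+\sum_{j\geq1}d_js^j-t_S\,s\Bigr)
\]
has non-negative coefficients. Its constant term is $1$. If $\T_F$ is finite, then $A$ is a polynomial by Lemma \ref{size}. The product then converges for $0<s<1$ and is at least $1$ there. As $A(s)>0$, the second factor is positive on the whole interval, contrary to the hypothesis. The last assertion follows from Lemma \ref{free}.
\end{proof}

\section{Solvable fields of degree $p$}\label{sec:degree p}
From now on $F$ is a non-normal field of degree $p$ with solvable normal closure.

\subsection{Polynomial functions}
Identify $X$ with $\F_p$ so that $G_\Q$ acts by affine maps
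\begin{equation}\label{affine}
g\cdot x=\chi(g)x+b(g).
\end{equation}
Here $\chi\colon G_\Q\to\F_p^\times$ is a non-trivial character and $b$ is a cocycle with values in $\F_p(\chi)$. For a pure field, $\chi=\omega$. Every element of $R$ is a unique polynomial in $x$ of degree at most $p-1$, and
\begin{equation}\label{action}
g(x^j)=\chi(g)^{-j}\bigl(x-b(g)\bigr)^j .
\end{equation}
Let $P_j\subset R$ be the space of polynomials of degree at most $j$. Thus $P_j=0$ for $j<0$ and $P_j=R$ for $j\geq p-1$, and $P_iP_j\subset P_{i+j}$. For $0\leq j\leq p-1$, we have $P_j/P_{j-1}\cong\F_p(\chi^{-j})$.

\begin{lemma}\label{uniserial}
The non-zero $G_\Q$-submodules of $R$ are $P_0,\dots,P_{p-1}$. For $0\leq j\leq p-1$, the spaces $(P_j^*)^{G_\Q}$ and $(R/P_j)^{G_\Q}$ have dimension at most $1$. The first is zero unless $\chi^{-j}=\omega$, and the second is zero unless $\chi^{j+1}=1$.
\end{lemma}

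\begin{proof}
Some $\tau\in G_\Q$ acts on $X$ by a non-zero translation. The operator $\tau-1$ lowers the degree of each non-constant element of $R$ by exactly one, which proves the first claim. It follows that $\F_p(\chi^{-j})$ is the only simple quotient of $P_j$. Likewise, for $j<p-1$, the only simple submodule of $R/P_j$ is $\F_p(\chi^{-j-1})$.
\end{proof}

\begin{lemma}\label{totram}
Let $\ell\neq p$ be totally ramified in $F$. Then inertia at $\ell$ acts on $X$ through the full group of translations, and $\chi=\omega$ on $G_\ell$. In particular, if $F$ is of type $(p,f)$ then $\ell^f\equiv1\bmod p$.
\end{lemma}

\begin{proof}
The completion of $F$ is $\Q_\ell(\pi^{1/p})$ for some uniformizer $\pi$ of $\Q_\ell$. The inertia group of its normal closure has order $p$, and $G_\ell$ acts on it by conjugation through $\omega$. The only subgroup of order $p$ of the affine group is the group of translations, on which conjugation acts through $\chi$.
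\end{proof}

In the next proposition, $f$ need not be the order of $\chi$.

\begin{proposition}\label{numerical}
Let $1\leq f\leq p-1$, and take a filtration with $R_1=P_{f-1}$ and $R_j\subset P_{fj-1}$ for all $j$. Let $S$ consist of $t$ totally ramified primes $\ell$ with $\ell^f\equiv1\bmod p$, and let $t_1$ be the number of them with $\ell\equiv1\bmod p$. If
\[
C(s)+t_1\frac{s^{\lceil p/f\rceil}}{1-s}\leq ts
\]
for some $s$ with $0<s<1$, then $\T_F$ is infinite.
\end{proposition}

\begin{proof}
By Lemma \ref{totram}, for $\ell\in S$ the quotient $\F_p(\chi^{1-f})$ of $R_1$ is isomorphic to $\mu_p$ as a $G_\ell$-module. Hence $t_S\geq t$.

Let $\M$ be a framed module of length $n$, and let $w$ be the prime above some $\ell\in S$. Its norm is $\ell$, so $\ram_w=0$ when $\ell\not\equiv1\bmod p$, by Lemma \ref{free}. By Theorem \ref{criterion}, it is enough to show that for the remaining primes
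\begin{equation}\label{loss}
\rank(\ram_w)\leq\sum_{p/f\,\leq\, j\,\leq\, n}a_{n-j}.
\end{equation}

Write $I_w=I\cap G_F$, where $I$ is an inertia group of $G_\Q$ at $\ell$. The group $I$ is an extension of $\Z_p$ by a group of order prime to $p$. By Lemma \ref{totram}, the subgroup $I_w$ is the preimage of $p\Z_p$. Choose $\tau\in I$ lifting a generator of $\Z_p$. A homomorphism $I_w\to M$ is then determined by its value at $\tau^p$. For a cocycle $z$ with values in $W_n$, we have
\[
z(\tau^p)=(1+\tau+\dots+\tau^{p-1})z(\tau)=(\tau-1)^{p-1}z(\tau).
\]
For an integer $u$, put $\M(u)=\bigoplus_k\bigoplus_{e\in B_k}P_{u-fk}\,e$. The hypothesis $R_j\subset P_{fj-1}$ says that $W_k\subset\M(fk-1)$. For $e\in B_k$ and $\phi\in P_{u-fk}$, it follows from (F1) that
\[
(\tau-1)(\phi e)=(\tau\phi-\phi)e+(\tau\phi)(\tau e-e)\in\M(u-1).
\]
Therefore $z(\tau^p)\in\M(fn-p)$. This space involves only the sets $B_k$ with $k\leq n-p/f$. Applying $\ev$ gives \eqref{loss}.
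\end{proof}

The case $f=1$ recovers the classical statement about primes congruent to $1$.

\begin{corollary}\label{five ones}
If five primes $\ell\equiv1\bmod p$ are totally ramified in $F$, then $\T_F$ is infinite.
\end{corollary}

\begin{proof}
Take $f=1$ and $R_j=P_0$ for all $j$. Since $\chi\neq1$, Lemma \ref{uniserial} gives $c_j=1$. With $t=t_1=5$ and $s=1/2$, the inequality to check is $2+10\cdot2^{-p}\leq5/2$, which holds for $p\geq5$.
\end{proof}

\subsection{The upper bounds}
By Corollary \ref{five ones}, we may assume in both of the following proofs that at most four totally ramified primes are congruent to $1$ modulo $p$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Every prime factor of $m$ is totally ramified in $F=\Q(m^{1/p})$, and $\chi=\omega$. We apply Proposition \ref{numerical} with $f=2$ and
\[
R_j=P_j\quad(j\leq p-3),\qquad R_j=R\quad(j\geq p-2).
\]
This is a filtration. Since $p\geq5$, it has $R_1=P_1$ and $R_j\subset P_{2j-1}$.

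Complex conjugation acts on $P_j/P_{j-1}$ by $(-1)^j$. By Lemma \ref{uniserial}, the last two terms in the definition of $c_j$ vanish for every $j$. So $c_j=\lfloor j/2\rfloor+1$ for $j\leq p-3$, and $c_j=(p+1)/2$ for $j\geq p-2$. Thus $c_j\leq\lfloor j/2\rfloor+1$, except at $j=p-2$, where $c_j$ exceeds this bound by $1$. Summing, we get
\[
C(s)\leq\frac1{(1-s)(1-s^2)}+s^{p-2}.
\]
In cases (a) and (b), take $t=5$ and $s=2/5$. In case (c), take $t=6$ and $s=1/3$. Then $ts=2$, while the left side of the inequality in Proposition \ref{numerical} is at most
\begin{align*}
\text{(a)}\quad&\tfrac{125}{63}+\bigl(\tfrac25\bigr)^5<1.995,\\
\text{(b)}\quad&\tfrac{125}{63}+\bigl(\tfrac25\bigr)^{11}+4\cdot\tfrac53\bigl(\tfrac25\bigr)^7<1.996,\\
\text{(c)}\quad&\tfrac{27}{16}+\tfrac1{27}+\tfrac29<1.95.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(a)]
By Lemma \ref{totram}, every totally ramified prime $\ell\neq p$ satisfies $\ell^f\equiv1\bmod p$. Take $R_j=P_{(f-1)j}$, and let $S$ be the set of those primes that are not congruent to $1$ modulo $p$. Then $t_1=0$ and $t\geq f+\sqrt{8f}+4$. Lemma \ref{uniserial} gives $c_j\leq(f-1)j+3$. Put $u=\sqrt{2f}$ and $s=1/(1+u)$. Since $u\geq2$,
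\[
\frac{C(s)}s\leq\frac1s+\frac{f-1}{(1-s)^2}+\frac3{1-s}
=f+3+2u+\frac1u+\frac{f-1}{2f}<f+4+2u\leq t .
\]
So Proposition \ref{numerical} applies.

Now let $f=2$, and let $S$ be any set of nine totally ramified primes other than $p$. As $p\geq5$, the character $\omega$ is not a power of $\chi$. So $c_j\leq j+1$ for even $j$, and $c_j\leq j+2$ for odd $j$. At $s=1/3$ we find
\[
C(s)+t_1\frac{s^{\lceil p/2\rceil}}{1-s}\leq\frac1{(1-s)^2}+\frac s{1-s^2}+\frac{4s^3}{1-s}=\frac94+\frac38+\frac29<3=9s.\qedhere
\]
\end{proof}

\begin{example}
By Theorem \ref{thmA}(a), the field $\Q(m^{1/p})$ has an infinite $p$-class field tower for
\begin{align*}
p&=7,& m&=13\cdot41\cdot83\cdot97\cdot139,\\
p&=101,& m&=1009\cdot2221\cdot2423\cdot3433\cdot4241 .
\end{align*}
In both cases the first step of Proposition \ref{step} shows that the class group has $p$-rank at least $5$. For $p=101$, the criterion \eqref{GS} needs $p$-rank at least $17$, and the general bound of Section \ref{earlier} needs $68$ totally ramified primes.
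\end{example}

\section{Fields with many ramified primes and a trivial tower}\label{sec:sharp}
Fix a totally real cyclic field $k$ of degree $f\geq2$. Let $p>f^2$ be a prime with $p\equiv1\bmod f$ that divides neither the class number nor the discriminant of $k$. Let $\chi\colon G_\Q\to\F_p^\times$ be a character with kernel $G_k$. Theorem \ref{thmB}(b) follows from this more precise statement.

\begin{theorem}\label{sharp}
There is a field $F$ of type $(p,f)$, unramified at $p$ and with normal closure containing $k$, that has exactly $f$ totally ramified primes and class number prime to $p$.
\end{theorem}

We first choose the primes, using a field that is totally ramified at only two of them. We then vary the field.

\subsection{Choosing the primes}
Call a prime $\ell\neq p$ \emph{admissible} if it is inert in $k$ and $\chi(\Frob_\ell)=\ell\bmod p$. In this section $S$ always consists of admissible primes. We write $\chi^i$ for the module $\F_p(\chi^i)$.

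Let $k_S$ be the maximal pro-$p$ extension of $k$ unramified outside $S$, and let $\G_S=\Gal(k_S/\Q)$. For a $\G_S$-module $W$, we have $H^1_S(W)=H^1(\G_S,W)$. Indeed, the inertia groups of $\G_S$ outside $S$ have order prime to $p$, which gives one inclusion. For the other, a class in $H^1_S(W)$ defines an extension of $\F_p$ by $W$ on which $G_k$ acts through a $p$-group, with no ramification outside $S$.

Since $p$ is prime to $f$ and to the class number of $k$, we have $H^1_\emptyset(\chi^i)=0$ for all $i$. If $i\not\equiv1\bmod f$ and $\ell$ is admissible, then every class in $H^1(G_\ell,\chi^i)$ is unramified, by \eqref{local}. Hence
\begin{equation}\label{vanishing}
H^1_S(\chi^i)=0\qquad(i\not\equiv1\bmod f).
\end{equation}

For a cocycle $b\colon\G_S\to\F_p(\chi)$, write $P^b_j$ for $P_j$ with the action \eqref{action}. Suppose that the class of $b$ is non-zero. Then the action \eqref{affine} is transitive and defines a field $F_b$ of type $(p,f)$. Its normal closure lies in $k_S$, so it is totally real and unramified at $p$.

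The next lemma is an instance of Wiles's method of killing dual Selmer classes with auxiliary primes \cite{Wil95}.

\begin{lemma}\label{chebotarev}
Let $W$ be either $\chi$ or $P^b_{f-1}$, where $b$ has non-zero class in $H^1_S(\chi)$. Then
\begin{equation}\label{count}
\dim H^1_S(W)-\dim H^1_{S^\perp}(W^*)=\dim W^{G_\Q}-\dim W+\#S.
\end{equation}
If $H^1_{S^\perp}(W^*)\neq0$, there are infinitely many admissible primes $\ell\notin S$ such that $H^1_{S\cup\{\ell\}}(W)=H^1_S(W)$.
\end{lemma}

\begin{proof}
The composition factors of $W$ are distinct powers of $\chi$, and its only simple quotient is $\chi$. So $(W^*)^{G_\ell}$ has dimension $1$ for each admissible $\ell$. Complex conjugation acts by $1$ on $W$ and by $-1$ on $W^*$. Thus \eqref{count} is a case of \eqref{GW}.

Let $\psi$ be a cocycle with non-zero class in $H^1_{S^\perp}(W^*)$, and let $E$ be the field cut out by $W\oplus\mu_p$. Complex conjugation is central in $\Gal(E/\Q)$ and acts by $-1$ on $W^*$, so $H^1(\Gal(E/\Q),W^*)=0$. Therefore $\psi(G_E)$ is a non-zero submodule of $W^*$. It contains the unique simple submodule $U\cong\omega\chi^{-1}$.

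As $k\cap\Q(\mu_p)=\Q$, there is a $g\in G_\Q$ such that $\chi(g)=\omega(g)$ has order $f$. The eigenvalues of $g$ on $W^*$ are distinct, and $U$ is the eigenspace for $1$. So $U\not\subset(g-1)W^*$. For $h\in G_E$ we have $\psi(hg)=\psi(h)+\psi(g)$. Replacing $g$ by a suitable $hg$, we may assume that $\psi(g)\notin(g-1)W^*$.

By the Chebotarev density theorem, there are then infinitely many admissible primes $\ell$ at which $\psi$ is locally non-trivial. Adding such an $\ell$ to $S$ raises the right side of \eqref{count} by one and makes the dual Selmer group strictly smaller. So it does not enlarge $H^1_S(W)$.
\end{proof}

Suppose that $f\mid j+1$ and $j\leq p-2$. By \eqref{action},
\begin{equation}\label{coboundary}
g(x^{j+1})-x^{j+1}=-(j+1)\,b(g)\,x^j+(\text{terms of lower degree}).
\end{equation}
By \eqref{vanishing}, we have $H^1_S(P^b_{f-2})=0$. So taking the coefficient of $x^{f-1}$ gives an injection
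\[
H^1_S(P^b_{f-1})\hookrightarrow H^1_S(\chi).
\]
Call its image $L_S(b)$. The case $j=f-1$ of \eqref{coboundary} shows that $L_S(b)$ contains the class of $b$.

\begin{proposition}\label{primes}
There are a set $S$ of $f$ admissible primes and a cocycle $b_0$ with non-zero class in $H^1_S(\chi)$ such that
\begin{enumerate}
\item $\dim H^1_S(\chi)=f-1$, and $\dim H^1_{S\setminus\{\ell\}}(\chi)=f-2$ for each $\ell\in S$;
\item $\dim L_S(b_0)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $W=\chi$ and $S=\emptyset$, the dual Selmer group has dimension $1$ by \eqref{count}. Lemma \ref{chebotarev} gives distinct admissible primes $\ell_1,\ell_2$ with $H^1_{\{\ell_i\}}(\chi)=0$. By \eqref{count}, the dual Selmer group of $\chi$ vanishes for $\{\ell_i\}$, and hence for every larger set. So $\dim H^1_S(\chi)=\#S-1$ whenever $S$ contains $\ell_1$ or $\ell_2$. This proves (1) for every set of $f$ admissible primes that contains both.

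Let $b_0$ represent a generator of $H^1_{\{\ell_1,\ell_2\}}(\chi)$, and put $W=P^{b_0}_{f-1}$. Then $\dim H^1_S(W)=1$ for $S=\{\ell_1,\ell_2\}$. Whenever this dimension is $1$, formula \eqref{count} shows that the dual Selmer group has dimension $f-\#S$. By Lemma \ref{chebotarev}, we can therefore add primes one at a time, without changing $H^1_S(W)$, until $\#S=f$.
\end{proof}

\subsection{Varying the field}
Fix $S$ and $b_0$ as in Proposition \ref{primes}, and put $\G=\G_S$. Choose a vector space $V$ of cocycles on $\G$ that contains $b_0$ and maps isomorphically onto $H^1_S(\chi)$. We identify the two.

\begin{proposition}\label{vary}
There is a $b\in V$ that is ramified at every prime of $S$ and satisfies $L_S(b)=\F_p\,b$.
\end{proposition}

\begin{proof}
Let $\partial_j$ be the coboundary map on continuous $1$-cochains of $\G$ with values in $\chi^{-j}$. By \eqref{action}, a cochain $z=\sum_jz_jx^j$ with values in $P^b_{f-1}$ is a cocycle if and only if $\partial_jz_j=Q_j$ for all $j$, where
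\[
Q_j(g,h)=-\sum_{i>j}\binom ij\chi(g)^{-i}\bigl(-b(g)\bigr)^{i-j}z_i(h).
\]
Choose linear maps $\lambda_j$ from $2$-cochains to $1$-cochains with $\partial_j\lambda_j\partial_j=\partial_j$. Given $b,c\in V$, put $z_{f-1}=c$, and define $z_j=\lambda_jQ_j$ for $j=f-2,\dots,0$ in turn. Set
\[
\Phi_b(c)=(\partial_jz_j-Q_j)_{0\leq j\leq f-2}.
\]
By induction, $z_j$ and $Q_j$ are linear in $c$ and polynomial of degree at most $f-1-j$ in $b$. So $\Phi_b$ is a linear map that depends on $b$ as a polynomial of degree at most $f-1$.

We claim that $\ker\Phi_b=L_S(b)$. If $\Phi_b(c)=0$, then $z$ is a cocycle, so $c\in L_S(b)$. Conversely, if $c\in L_S(b)$, there is a cocycle $z'$ with $z'_{f-1}=c$. Let $j\leq f-2$, and suppose that $z'_i=z_i$ for all $i>j$. Then $Q_j=\partial_jz'_j$, and hence $\partial_jz_j=Q_j$. The cocycle $z'_j-z_j$ is a coboundary by \eqref{vanishing}. Changing $z'$ by the coboundary of a multiple of $x^j$, we get $z'_j=z_j$ without changing the higher coefficients. Descending induction on $j$ gives $\Phi_b(c)=0$.

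By Proposition \ref{primes}, the map $\Phi_{b_0}$ has rank $f-2$. So some minor of size $f-2$ of $\Phi_b$ is a non-zero polynomial in $b$, of degree at most $(f-1)(f-2)$. (For $f=2$ this minor is $1$.) Multiply it by $f$ linear forms that define the hyperplanes $H^1_{S\setminus\{\ell\}}(\chi)\subset V$. The product is a non-zero polynomial of degree at most $f^2<p$, so it is non-zero at some $b\in V$. This $b$ is ramified at every prime of $S$, and $\dim L_S(b)\leq1$. Finally, $L_S(b)$ contains $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $b$ as in Proposition \ref{vary}, and let $F=F_b$. The totally ramified primes of $F$ are exactly those in $S$. Any unramified cyclic extension of $F$ of degree $p$ lies in $k_S$. By Shapiro's lemma, it is therefore enough to prove that $H^1(\G,R)=0$, where $R=P^b_{p-1}$.

Suppose that there is a non-zero class. Represent it by a cocycle $z$ with values in $P^b_j$, with $j$ as small as possible. The coefficient of $x^j$ in $z$ defines a class $c\in H^1(\G,\chi^{-j})$, which is non-zero by the minimality of $j$. By \eqref{vanishing}, we have $f\mid j+1$. In particular $f-1\leq j\leq p-2$.

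The operator $(d/dx)^{j+1-f}\colon P^b_j\to P^b_{f-1}$ commutes with $\G$, since $\chi^{j+1-f}=1$. It multiplies leading coefficients by the unit $j!/(f-1)!$. Applying it to $z$ shows that $c\in L_S(b)=\F_p\,b$. By \eqref{coboundary}, we can then subtract from $z$ the coboundary of a linear combination of $x^{j+1}$ and $x^j$, so as to get a cocycle with values in $P^b_{j-1}$. This contradicts the choice of $j$.
\end{proof}

\end{document}
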